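# Spanners for Disk Graphs in Optimal Time

Claude

*Autonomous unpublished manuscript*

## Abstract

A deterministic algorithm is given that computes a $(1+\epsilon)$-spanner with $O(n\epsilon^{-1})$ edges for the intersection graph of $n$ disks of arbitrary radii in time $O(n\epsilon^{-1}\log(2/\epsilon)\log n)$. The number of edges is optimal, and so is the running time for every fixed $\epsilon$. The best previous bound was $O(n\epsilon^{-2}\log^4 n)$ expected time.

For directed transmission graphs, the same method produces a spanner in time $O(n\epsilon^{-1}\log n)$ and a breadth-first search tree in time $O(n\log n)$. The best previous spanner construction took time $O(n\log^3 n)$ for fixed $\epsilon$.

## 1 Introduction

A subgraph $G'$ of a weighted graph $G$ is a $(1+\epsilon)$-spanner if the shortest path distances satisfy $d_{G'}(u,v)\le(1+\epsilon)d_G(u,v)$ for all vertices $u,v$. In a disk graph the vertices are the centers of $n$ disks, two centers are adjacent when their disks meet, and each edge has its Euclidean length as weight. Such a graph can have quadratically many edges, so one wants to compute a sparse spanner directly from the disks.

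Fürer and Kasiviswanathan [FK06] did this for unit disks in time $O(n\epsilon^{-1}\log n+n\epsilon^{-2})$. For arbitrary disks they obtained time $O(n^{4/3+\delta}\epsilon^{-4/3}\log^{2/3}\rho+n\epsilon^{-2})$, where $\rho$ is the ratio of the largest to the smallest radius and $\delta>0$ is any constant. Kaplan *et al.* [KMR+20] reduced the time to $O(n\epsilon^{-2}\operatorname{polylog} n)$ using dynamic nearest neighbor searching. With the data structure of Liu [Liu22], their algorithm takes expected time $O(n\epsilon^{-2}\log^4n)$; see [BHR+26] for a recent account. A further saving of almost one logarithm was announced in [Wan26], but the arXiv version of that paper reports an error in the underlying data structure.

For transmission graphs, a directed variant, Kaplan *et al.* [KMRS18] gave constructions in time $O(n\log n+n\log\rho)$ and $O(n\log^5n)$ for fixed $\epsilon$. An and Oh [AO22] improved the latter bound to $O(n\log^3n)$. Shortest paths in *unweighted* disk graphs can be found in time $O(n\log n)$ [BC25, BW25], but those algorithms do not control Euclidean lengths.

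We show that $O(n\log n)$ time suffices for arbitrary radii. The main task is to find, for each small disk and each direction, the smallest large disk that just reaches it from that direction. A binary search with Voronoi diagrams spends $\Theta(\log n)$ time on each of its $\Theta(\log n)$ steps. We instead let small disks search in groups. The members of a group are close in the graph metric, so one answer serves them all. The relevant boundary arcs of different groups never cross, so one step of all the searches together takes linear time.

Several ingredients are borrowed. The stretch analysis relaxes the modified Yao graph of [FK06, Yao82]. The idea of treating a disk exactly only at the scale of its own radius comes from [KMRS18, KMR+20]. Our grids play the role of Chan's shifted quadtrees [Cha03], which are applied to disk graphs in [BC25]. Binary search through a tree of diagrams appears in [AO22], and presorted points are scanned against envelopes of unit disks in [CS16].

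## 2 Preliminaries

Let $\mathcal P$ be a set of $n$ points. Each $p=(x_p,y_p)\in\mathcal P$ is the center of a closed disk $D_p$ of radius $r_p>0$. The disk graph $G$ has an edge $uv$ of weight $|uv|$ whenever $|uv|\le r_u+r_v$. We order $\mathcal P$ by increasing radius, break ties arbitrarily, and denote the order by $\prec$. Throughout,

$$0<\epsilon\le1,\qquad \varphi=\epsilon/40,\qquad\theta=\varphi/100 .$$

We write $Q(p,s)$ for the closed axis-parallel square with center $p$ and side $2s$. A node of a forest counts as its own ancestor. The model is the real RAM with square roots, and the floor function is not needed.

We use three known tools, all deterministic.

* **(A)** A set of $m$ disks can be preprocessed in time $O(m\log m)$ so that a disk minimizing $|qw|-r_w$ is found in time $O(\log m)$ for any query point $q$ [For87, EGS86]. This finds a disk that meets a query disk, if there is one.
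* **(B)** A set of $m$ intervals with priorities can be maintained under insertions and deletions in amortized time $O(\log m)$, so that an interval of least priority containing a query point is found in time $O(\log m)$ [AAK+12].
* **(C)** For $n$ points in the plane, one can compute in time $O(n\log n)$ a binary tree with the points as leaves, together with $O(n)$ pairs $\{A,B\}$ of leaf sets of subtrees, such that the following holds. For any two distinct points $p,q$, some pair has $p\in A$, $q\in B$, and both diameters at most $|pq|/30$ [CK95].

### 2.1 A Stretch Criterion and Our Results

Fix $O(\epsilon^{-1})$ unit vectors such that every direction is within angle $\theta$ of one of them. An edge $uv$ with $u\prec v$ *has direction* $e$ if the angle between $v-u$ and $e$ is at most $\theta$.

**Lemma 1.** *Let $v-p$ make an angle of at most $\varphi$ with the unit vector $e$. If $0<h\le|pv|+\varphi h$ and $|w-(p+he)|\le\varphi h$, then $|wv|\le|pv|-(1-4\varphi)h$.*

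**Proof.** Let $m$ be the point at distance $h$ from $p$ on the ray towards $v$. It is within $\varphi h$ of $p+he$, so $|wm|\le2\varphi h$. Also $|mv|=\big||pv|-h\big|\le|pv|-h+2\varphi h$. ∎

A subgraph $G'$ of $G$ *serves* an edge $uv$ of direction $e$ if there are an edge $u'w$ of $G'$ and a number $h>0$ with

* (S1) $d_G(u,u')\le\varphi h$,
* (S2) $|w-(u+he)|\le\varphi h$,
* (S3) $h\le|uv|+\varphi h$,
* (S4) $D_w\cap D_v\ne\emptyset$.

We allow $u'=u$ and $w=v$.

**Lemma 2.** *If $G'$ serves every edge of $G$, then $G'$ is a $(1+\epsilon)$-spanner.*

**Proof.** We show $d_{G'}(u,v)\le(1+\epsilon)|uv|$ for all edges, by induction on length. By (S3), $\varphi h<|uv|$, so the hypothesis applies to each edge of a shortest path from $u$ to $u'$ in $G$. By Lemma 1 and (S4), either $w=v$ or $wv$ is a shorter edge. Since $|u'w|\le(1+2\varphi)h$,

$$\begin{aligned}d_{G'}(u,v)&\le(1+\epsilon)\varphi h+(1+2\varphi)h+(1+\epsilon)\big(|uv|-(1-4\varphi)h\big)\\&\le(1+\epsilon)|uv|+(12\varphi-\epsilon)h\le(1+\epsilon)|uv|.\qquad∎\end{aligned}$$

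This criterion leads to the following results. None of the bounds depends on the radii or on the spread of the centers.

**Disk Graphs:** A $(1+\epsilon)$-spanner with $O(n\epsilon^{-1})$ edges is computed in time $O(n\epsilon^{-1}\log(2/\epsilon)\log n)$ (Theorem 1). This is our main result.

**Ball Graphs:** In $\mathbb R^k$ the dependence on $\rho$ can be removed from the bound of [FK06] (Theorem 2). This needs only standard range searching and leaves the exponent of $n$ unchanged.

**Transmission Graphs:** A $(1+\epsilon)$-spanner with $O(n\epsilon^{-1})$ edges is computed in time $O(n\epsilon^{-1}\log n)$ (Theorem 3).

## 3 Spanners for Disk Graphs

We define the spanner and prove its stretch here, and give the implementation in Section 3.1. The directions are treated separately, so fix one and rotate the plane to make $e=(0,1)$. The top point of $D_u$ is $a_u=u+r_ue$, and its bottom point is $b_u=u-r_ue$.

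An edge $uv$ of direction $e$, with $u\prec v$, is *deep* if $r_u+r_v-|uv|\ge2\theta r_v$, and *grazing* otherwise. A grazing edge is *balanced* if $r_u>\theta r_v$, and *lopsided* otherwise. Each of the three kinds has its own rule.

**Serving the Deep Edges:** Say that $w$ is *above* $q$ if $y_w>y_q$ and $|x_w-x_q|\le8\theta(y_w-y_q)$. Say that $w$ *covers* $q$ if also $q\in D_w$. We construct $O(n)$ rectangles, each with an *owner* in $\mathcal P$ that covers all its points.

First, every $v$ owns

$$R_v=[x_v-2\theta r_v,\;x_v+2\theta r_v]\times[y_v-(1-2\theta)r_v,\;y_v-r_v/4].$$

Second, apply (C) to the image of $\mathcal P$ under $(x,y)\mapsto(x/\theta,y)$, and return to the original coordinates. Consider each ordered pair $(A,B)$ for which every point of the bounding box of $B$ is above every point of the bounding box of $A$. Let $L$ be the largest distance between points of the two boxes. The lowest $w\in B$ with $r_w\ge L$, if there is one, owns a copy of the box of $A$.

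The *probes* of $u$ are $u$, $a_u$, and their midpoint.

*Rule 1.* For each probe of each $u$, join $u$ to the lowest owner of a rectangle containing the probe, if there is one.

This adds edges of $G$, because the probe lies in both disks.

**Lemma 3.** *Rule 1 serves every deep edge $uv$.*

**Proof.** We first find a probe $q$ of $u$ that is covered by $v$ and lies in a rectangle whose owner is no higher than $v$.

Suppose $|uv|\le r_v/2$, and let $\Delta=y_v-y_u$. Then $|x_v-x_u|\le2\theta\Delta$, so the images of $u$ and $v$ are within distance $3\Delta$. Take the pair $(A,B)$ that (C) provides for $u,v$. Both boxes have height at most $\Delta/10$ and width at most $\theta\Delta/10$. From a point of the first box to a point of the second, the rise lies in $[0.8\Delta,1.2\Delta]$ and the horizontal offset is at most $2.2\theta\Delta$. Hence the pair is considered, $L\le2\Delta\le r_v$, and $v$ is eligible to be the owner. Take $q=u$.

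Suppose $|uv|>r_v/2$. Then $|x_v-x_u|\le\theta|uv|\le2\theta r_v$ and $y_u\le y_v-r_v/4$. Since the edge is deep, $y_v-y_{a_u}\le|uv|-r_u\le(1-2\theta)r_v$. So the segment $ua_u$ meets $R_v$. Consecutive probes are $r_u/2$ apart, which is less than the height of $R_v$. Hence some probe $q$ lies in $R_v$.

Let $w$ be the owner chosen for $q$, so that $y_q<y_w\le y_v$. Lemma 1, with $p=q$ and $h=y_w-y_q$, gives $|wv|<|qv|\le r_v$, which proves (S4). Conditions (S1)–(S3) hold with $u'=u$ and $h=y_w-y_u$. ∎

**Constructing the Grids:** Put $s_u=10\theta r_u$. We process $\mathcal P$ in decreasing order. On each axis we maintain a set of *marks*, labeled alternately $0$ and $1$, that are at least $s_u$ apart after step $u$.

In step $u$, write $s=s_u$. For each coordinate $\xi$ of $a_u$ and of $b_u$, inspect the windows $[\xi-7s,\xi-s]$ and $[\xi+s,\xi+7s]$ on the corresponding axis. A window with fewer than two marks contains an open interval of length $3s$ without marks. In that case insert the two trisection points of this interval. The separation is preserved. The two new marks are consecutive, so they can be labeled to preserve the alternation. Afterwards each window contains both labels.

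Choose a label for each axis. For each of the four choices $\gamma$, the marks with the chosen labels that exist after step $u$ define a grid $\Gamma_\gamma(u)$. Its cells are products of intervals of the form $[\cdot,\cdot)$. The grids have the following properties.

* (G1) If $u\prec v$, then $\Gamma_\gamma(u)$ refines $\Gamma_\gamma(v)$. Parallel lines of $\Gamma_\gamma(u)$ are at least $2s_u$ apart.
* (G2) For $p\in\{a_u,b_u\}$, at most four cells of $\Gamma_\gamma(u)$ meet $Q(p,s_u/2)$. They lie in $Q(p,7s_u)$, and hence within distance $\varphi r_u$ of $p$.
* (G3) For some $\gamma$, the square $Q(a_u,s_u/3)$ lies in the interior of a cell $c(u)$ of $\Gamma_\gamma(u)$.

For (G3), each projection of the square contains at most one mark, and we choose a label that does not occur in it. Assign $u$ to one such $\gamma$. The four choices are treated separately, so we fix $\gamma$ and drop it from the notation.

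**Red and Blue Arcs:** The vertices assigned to $\gamma$ are *red*. For a red $u$, let $I(u)$ be the $x$-range of $c(u)$ and $\beta(u)$ the height of its bottom side. The *red arc* $g_u$ is the upper boundary of $D_u$, regarded as a function on $I(u)$.

A *blue node* is a pair $(v,c)$, where $v\in\mathcal P$ and $c$ is a cell of $\Gamma(v)$ that meets $Q(b_v,s_v/2)$. We call $c$ a *blue cell*. The *blue arc* $f_v$ of this node is the lower boundary of $D_v$ over the $x$-range of $c$. A point of $c$ lies in $D_v$ exactly when it is not below this arc.

Make $(v',c')$ a proper ancestor of $(v,c)$ if $v\prec v'$ and $c\subseteq c'$. By (G1) this defines a forest $\mathcal T$ with at most $4n$ nodes, in which unrelated nodes have disjoint cells.

Every arc extends horizontally by at most $70\theta\le0.0175$ times its radius from its center. Thus all slopes have absolute value at most $1/50$. Since $7/50<1/3$, the arc $g_u$ runs strictly between the bottom and the top of $c(u)$.

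A red $u$ *hits* $(v,c)$ if $c(u)\subseteq c$ and $g_u(x)\ge f_v(x)$ for some $x\in I(u)$. In that case $D_u$ meets $D_v$. An edge $u'w$ of $G$ is *good for $u$* if

$$d_G(u,u')\le\varphi r_w,\qquad|a_ub_w|\le\varphi r_w,\qquad r_u\le7r_w .$$

**Lemma 4.** *Let $uv$ be a grazing edge with $u$ red.*

*(a) The vertex $u$ hits a blue node $(v,c)$.*

*(b) If $G'$ contains an edge $u'w$ that is good for $u$ and has $r_w\le(1+\theta)r_v$, then $G'$ serves $uv$.*

**Proof.** (a) Let $z$ be the point of the segment $uv$ at distance $r_u$ from $u$. Then $|za_u|\le\theta r_u$, so $z$ lies on the arc $g_u$. Also $(1-2\theta)r_v<|zv|\le r_v$, so $z\in D_v$ and $|zb_v|\le3\theta r_v$. Hence $|a_ub_v|\le4\theta r_v<s_v/2$, and $a_u$ lies in the cell of a blue node $(v,c)$. By (G1), $c(u)\subseteq c$, and $z$ witnesses the hit.

(b) Put $h=r_u+r_w\le8r_w$. Condition (S1) is immediate. Condition (S2) follows from $w-(u+he)=b_w-a_u$. If $r_w\le r_v/2$, then $h\le|uv|$. Otherwise $h\le|uv|+3\theta r_v\le|uv|+6\theta h$. This proves (S3). Finally, Lemma 1 gives

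$$|wv|\le r_u+r_v-h+4\varphi h\le r_v-r_w+32\varphi r_w\le r_v,$$

which proves (S4). ∎

**Serving the Balanced Edges:** The *pile* of a blue cell $c$ is the set of all $w$ such that $(w,c)$ is a blue node. For such $w$ the sides of $c$ have lengths in $[20\theta r_w,140\theta r_w]$. Thus the radii in a pile differ by a factor of at most $7$. The *candidates* of a red $u$ are the blue cells that contain $c(u)$ and have width at most $140r_u$. They are nested.

*Rule 2.* For each red $u$, take the smallest candidate whose pile contains a disk meeting $D_u$, if there is one. Join $u$ to the center $w$ of such a disk, with $r_w$ at most $1+\theta$ times the least radius of such a disk in the pile.

**Lemma 5.** *Rule 2 serves every balanced edge $uv$ with $u$ red. Each red vertex has $O(\log(1/\theta))$ candidates.*

**Proof.** Let $c$ be the chosen cell. By (G2), $|a_ub_w|\le\varphi r_w$, and in particular $w\neq u$. Comparing the widths of $c(u)$ and $c$ gives $20\theta r_u\le140\theta r_w$. So $uw$ is good for $u$.

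The cell from Lemma 4(a) has width at most $140\theta r_v<140r_u$. It is therefore a candidate, and it contains $c$. If it equals $c$, then $r_w\le(1+\theta)r_v$. Otherwise $w\prec v$ by (G1). In both cases Lemma 4(b) applies.

For the count, let $c\subsetneq c'$ be candidates, with $w$ in the pile of $c$. By (G1) the sides of both cells lie on lines of $\Gamma(w)$. So the half-perimeter of $c'$ exceeds that of $c$ by at least $2s_w$, and hence by a factor of at least $15/14$. The half-perimeters of all candidates lie between $40\theta r_u$ and $1120r_u$. ∎

**Constructing the Red Forest:** Let $W(u)$ be the width of $c(u)$. Let $p(u)$ be the midpoint of the bottom side of $c(u)$, moved down by $W(u)$. For red $u,u'$ write $u\to u'$ if

$$u\prec u',\qquad c(u)\subseteq c(u'),\qquad y_{p(u)}\le g_{u'}(x_{p(u)}).$$

In the *red forest* $\mathcal F$, the parent of $u$ is the $\prec$-first $u'$ with $u\to u'$.

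**Lemma 6.** *(a) If $u\to u''$, then $u''$ is an ancestor of $u$ in $\mathcal F$.*

*(b) If $\ell$ is an ancestor of $u$ in $\mathcal F$, then $d_G(u,\ell)\le10r_\ell$.*

**Proof.** If $c(u)\subseteq c(u')$, then

$$y_{p(u)}-y_{p(u')}\ \ge\ W(u')-W(u)\ \ge\ |x_{p(u)}-x_{p(u')}|.\tag{1}$$

(a) Let $u'$ be the parent of $u$, and assume $u'\ne u''$. Then $u'\prec u''$. Their cells both contain $c(u)$, so $c(u')\subseteq c(u'')$. The point $p(u)$ is on or below $g_{u''}$, whose slopes lie in $[-1,1]$. By (1), so is $p(u')$. Thus $u'\to u''$, and we continue by induction.

(b) We have $y_{p(u)}\ge y_{a_u}-21s_u>y_u$, and $p(u)$ is below $g_u$. So $p(u)\in D_u$. If $u\to u'$, then (1) gives $y_{p(u)}\ge y_{p(u')}>y_{u'}$, so also $p(u)\in D_{u'}$. Hence every vertex is adjacent in $G$ to its parent.

A vertex $u$ is also adjacent to each proper ancestor $u'$ with $r_{u'}\le2r_u$. Indeed, $a_u\in c(u')$ gives $|a_ua_{u'}|\le\varphi r_{u'}\le r_u$, and so $|uu'|\le r_u+(r_{u'}-r_u)=r_{u'}$.

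Now travel from $u$ to $\ell$ in stages. In each stage, jump to the last vertex on the tree path whose radius is at most twice the current one. Then, unless $\ell$ has been reached, step to its parent. A complete stage ending at radius $r$ has length at most $4r$ and more than doubles the radius. The complete stages therefore have total length at most $8r_\ell$. A final incomplete stage adds at most $2r_\ell$. ∎

**Serving the Lopsided Edges:** For a red $u$, consider the blue nodes $(w,c)$ with $c\supseteq c(u)$ and $\theta r_w\ge r_u$. They form a path $\pi(u)$ in $\mathcal T$ that is empty or ends at a root.

*Rule 3.* Add any set of at most $n$ edges with the following property. Whenever $u$ hits a node $t$ of $\pi(u)$, there are a node $(w,c)$ of $\pi(u)$ at or below $t$ and an added edge $u'w$ such that

* $u'$ hits $(w,c)$, and
* $u$ and $u'$ have a common ancestor in $\mathcal F$ of radius at most $\theta r_w$.

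One valid choice joins every $u$ to its own lowest hit. The algorithm will exploit the freedom to take $u'\ne u$.

**Lemma 7.** *Rules 1–3, applied for all directions and all $\gamma$, give a $(1+\epsilon)$-spanner $G'$ with $O(n\epsilon^{-1})$ edges.*

**Proof.** Each direction contributes $O(n)$ edges. By Lemmas 2, 3 and 5, it remains to serve a lopsided edge $uv$. Take the $\gamma$ for which $u$ is red. The node $(v,c)$ of Lemma 4(a) lies on $\pi(u)$, so Rule 3 provides an edge $u'w$ with $r_u\le\theta r_w$ and $r_w\le r_v$. Lemma 6(b) gives $d_G(u,u')\le20\theta r_w$, and (G2) gives $|a_ub_w|\le\varphi r_w$. So $u'w$ is good for $u$, and Lemma 4(b) applies. ∎

### 3.1 Algorithmic Version

Until Theorem 1, all time bounds refer to one direction.

**Finding the Edges of Rule 1:** Each set $B$ in (C) is a range of consecutive leaves. Insert the points into a range-minimum tree by decreasing radius, and handle the pairs by decreasing $L$. This finds all owners. Then sweep over the rectangles and probes with (B), using the height of the owner as priority. The total time is $O(n\log n)$.

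**Finding the Cells:** With the marks in balanced search trees, each step of the grid construction takes time $O(\log n)$. Any two distinct red or blue cells are nested or disjoint. To find their nesting forest, sweep from left to right with (B), using area as priority. Insert larger cells first when abscissae tie. Querying the lower left corner of a cell just before its insertion gives its parent.

Replacing each cell by the $\prec$-sorted chain of its blue nodes gives $\mathcal T$. Doing the same with red vertices gives a forest $\mathcal R$, in which the proper ancestors of $u$ are the red $u'\succ u$ with $c(u')\supseteq c(u)$. The lowest node of each $\pi(u)$ is found by binary search on the stack of a depth-first traversal of $\mathcal T$. All this takes time $O(n\log n)$.

**Finding the Edges of Rule 2:** Split each pile, in order of radius, into $O(1/\theta)$ buckets whose radii differ by a factor of at most $1+\theta$. Build a balanced tree on the buckets, and at each node store the structure (A) for the disks below it. A red vertex queries the roots of its candidates in increasing order. At the first success, it descends to the first bucket containing a disk that meets its own. By Lemma 5, construction and queries take time $O(n\log(1/\theta)\log n)$.

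It remains to compute $\mathcal F$ and the edges of Rule 3.

**Envelopes:** We store an envelope as the left-to-right list of its pieces, which are maximal half-open intervals on which a single arc is extreme. Two envelopes can be merged in time linear in their sizes.

**Lemma 8.** *The upper envelope of $m$ red arcs has at most $2m-1$ pieces. So does the lower envelope of $m$ blue arcs on a path towards a root of $\mathcal T$.*

**Proof.** Let $u\prec u'$ be red, and suppose the envelope shows $u,u',u$ in this order. Then $I(u)$ meets $I(u')$, so $I(u)\subseteq I(u')$. The two arcs thus cross twice, with $g_{u'}$ higher between the crossings. But of two minor circular arcs on the same side of a common chord, the one of larger radius is closer to the chord, and equal radii give the same arc. This is a contradiction.

Hence no two arcs alternate as $a,b,a,b$. The pieces form a Davenport–Schinzel sequence of order 2, which has length at most $2m-1$ [SA95]. The blue case is symmetric. ∎

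**Searching along Root Paths:** Consider a forest with $N$ nodes. Let $L_0$ consist of all nodes. Inductively, $L_j$ consists of the nodes whose depth lies in a certain residue class modulo $2^j$. This class splits into two classes modulo $2^{j+1}$, and the one with fewer nodes defines $L_{j+1}$. Then $|L_j|\le N/2^j$, and $L_J=\emptyset$ for some $J=O(\log N)$.

For $t\in L_j$, the *segment* $[t,j]$ consists of the first $2^j$ nodes on the path from $t$ to its root, or of the whole path if that is shorter. Let $t^{(j)}$ be the next node on the path. If it exists, it lies in $L_j$, and exactly one of $t$ and $t^{(j)}$ lies in $L_{j+1}$.

For $t\in L_{j+1}$, the segment $[t,j+1]$ is the union of $[t,j]$ and, if present, $[t^{(j)},j]$. The segments with a given $j$ have total size at most $N$. By Lemma 8, merging computes the envelopes of all segments of $\mathcal T$ or $\mathcal R$ in time $O(n\log n)$.

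A *query* starts at some node and is initially *active*. All queries advance together in rounds, according to tests that are either positive or negative.

* *Ascent, for $j=0,\dots,J-1$.* The active queries are at nodes of $L_j$. Those at a node $t\notin L_{j+1}$ are tested against $[t,j]$. A positive query is *parked* at $t$ with level $j$. A negative query moves to $t^{(j)}$, or is dropped if that node does not exist.
* *Descent, for $j=J-1,\dots,1$.* Each query parked at $t$ with level $j$ is tested against $[t,j-1]$. It stays at $t$ if positive, and moves to $t^{(j-1)}$ if negative. Its level becomes $j-1$.

Since $L_J$ is empty, every query that is not dropped ends with level $0$.

**Lemma 9.** *Suppose we are given $O(n)$ points, each with a starting node in $\mathcal T$ whose $x$-range contains its abscissa. In time $O(n\log n)$ we can find, for each point, the lowest ancestor of its starting node whose arc passes through or below it. The symmetric statement holds for $\mathcal R$.*

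**Proof.** Call a test positive if the point is not below the lower envelope of the segment. A query then skips only segments that contain no answer, and is parked only at a segment that contains one. So it ends at the lowest answer.

Sort the points by abscissa once. In each round, one pass distributes them to their nodes in sorted order, and each list is scanned together with the envelope of its segment. A round thus takes time $O(n)$. ∎

Applying Lemma 9 to the points $p(u)$, each starting at the parent of $u$ in $\mathcal R$, yields $\mathcal F$.

**Independent Families:** A family of disjoint sets of red vertices is *independent* if the relation $\to$ never holds between members of different sets. Say that $u^*$ *outranks* $u$ if $\beta(u^*)>\beta(u)$, or if $\beta(u^*)=\beta(u)$ and $u^*\prec u$. This is a total order.

**Lemma 10.** *Let $u$ and $u^*$ belong to different sets of an independent family, and let $u^*$ outrank $u$. Then $g_u(x)<\beta(u^*)<g_{u^*}(x)$ for all $x\in I(u)\cap I(u^*)$.*

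**Proof.** Only the first inequality needs proof, and we may assume that the $x$-ranges meet. If the cells are disjoint, then $c(u)$ lies below $c(u^*)$, and the claim follows.

Otherwise the cells are nested. If $u\prec u^*$, then $c(u)\subseteq c(u^*)$, so $u$ would outrank $u^*$. Hence $u^*\prec u$ and $c(u^*)\subseteq c(u)$. Since $u^*\not\to u$, the value of $g_u$ at the midpoint of $I(u^*)$ is less than $\beta(u^*)-W(u^*)$. The slope bound keeps $g_u$ below $\beta(u^*)$ on all of $I(u^*)$. ∎

We sort the red vertices once by $x_u$. We also sort the endpoints of the intervals $I(u)$ once, breaking ties so that they form a properly nested sequence of parentheses. This is possible because the intervals are nested or disjoint. For any partition of the red vertices, one pass then produces both sorted lists for all parts.

**Lemma 11.** *Suppose we are given an independent family with $m$ vertices in total, its two sorted lists, and the upper envelope of each of its sets.*

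*(a) The upper envelope of the union can be computed in time $O(m)$.*

*(b) Suppose the cells of all $m$ vertices lie in the cell of a node $t\in L_j$ of $\mathcal T$. In time $O(m+2^j)$ we can determine exactly which sets have a member that hits a node of $[t,j]$.*

**Proof.** (a) Scan the endpoints and keep the currently open intervals on a stack. With each entry, store the highest-ranking vertex at or below it on the stack. Between two consecutive endpoints, this gives the highest-ranking vertex $u^*$ whose interval is open. By Lemma 10, all arcs of other sets are strictly below $g_{u^*}$ there. So we copy that portion from the envelope of the set of $u^*$. Each envelope is read with a pointer that only moves right, and adjacent pieces of the same arc are joined. By Lemma 8 the time is $O(m)$.

(b) Let $E$ be the lower envelope of $[t,j]$. First, mark every set that has a member $u$ with $E(x_u)\le g_u(x_u)$. Second, use (a) to compute the upper envelope $U$ of the remaining sets. Scan $U$ together with $E$, and mark the set of each piece of $U$ on which $U(x)\ge E(x)$ for some $x$. This takes time $O(m+2^j)$, and every marked set has a hit.

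Conversely, let $K$ remain after the first step, and suppose $g_u(x)\ge E(x)$ for some $u\in K$ and $x\in I(u)$. Let $u^*$ be the highest-ranking member of a remaining set with $x\in I(u^*)$. If $u^*\notin K$, then Lemma 10 and (G3) give

$$E(x)\le g_u(x)<\beta(u^*)\le y_{a_{u^*}}-s_{u^*}/3 .$$

All blue arcs of the segment are defined on $I(u^*)$, so $E$ is $\frac1{50}$-Lipschitz there. Hence

$$E(x_{u^*})\le E(x)+7s_{u^*}/50<y_{a_{u^*}}=g_{u^*}(x_{u^*}).$$

The set of $u^*$ would then have been marked in the first step, a contradiction. Thus $u^*\in K$. By Lemma 10 the piece of $U$ at $x$ belongs to $K$. Since $U(x)\ge g_u(x)\ge E(x)$, the second step marks $K$. ∎

**Finding the Edges of Rule 3:** Every red $u$ with $\pi(u)\ne\emptyset$ is a query that starts at the lowest node of $\pi(u)$. The *state* of a query consists of its node together with either the word "active" or its level. There are at most $N+\sum_j|L_j|=O(n)$ states.

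The *leader* of $u$ is its highest ancestor in $\mathcal F$ that is currently in the same state as $u$. Queries with the same leader form a *group*. We run the ascent and the descent, recomputing the groups after each round. A test is positive for $u$ exactly when some member of its group hits a node of the tested segment.

At the end, for each group at a node $(w,c)$, we find a member $u'$ that hits $(w,c)$ and add the edge $u'w$.

**Lemma 12.** *This procedure implements Rule 3 in time $O(n\log n)$.*

**Proof.** *Groups never split.* All members of a group receive the same answer, so they are dropped together or enter the same state. Their old leader is a common ancestor in that state, so they have the same new leader.

*Correctness.* A group parked at $t$ with level $j$ has a member that hits a node of $[t,j]$. This holds when it is parked, and it is preserved by descent steps and by merging. So the moves of the descent are defined, and the final members $u'$ exist. At most $n$ edges are added.

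Suppose $u$ hits a node $t$ of $\pi(u)$. A segment containing $t$ never tests negative for $u$. Thus $u$ is not dropped, and it ends at a node $(w,c)$ of $\pi(u)$ at or below $t$. Its final leader $\ell$ is a common ancestor of $u$ and the chosen $u'$. The node $(w,c)$ also lies on $\pi(\ell)$, so $r_\ell\le\theta r_w$, as required.

*Running time.* We maintain the upper envelope of every group. The initial envelopes take time $O(n\log n)$ by divide and conquer. It suffices to perform each of the $O(\log n)$ rounds in time $O(n)$.

The leaders are found by one depth-first traversal of $\mathcal F$. An array indexed by states records the highest vertex in each state on the current root path.

By Lemma 6(a), the groups in one state form an independent family. Their cells lie in the cell of their node, so Lemma 11(b) performs their tests. The segments tested in one round have total size $O(n)$, since $2^j|L_j|\le N$.

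Finally we must compute the envelope of each new group. Divide the old groups that form it into those that stayed at their node and those that moved. We claim that both families are independent.

Those that stayed come from a single state. This is clear in the ascent. In descent round $j$, queries of level $j$ are at nodes of $L_j$, whereas queries that already have level $j-1$ are at nodes of $L_{j-1}\setminus L_j$. So these two kinds never share a node at the start of the round.

Those that moved all traveled the same distance in $\mathcal T$. They therefore come from nodes of equal depth, with one state per node. Distinct nodes of equal depth have disjoint cells, so $\to$ does not hold between queries from different nodes. This proves the claim.

Two applications of Lemma 11(a) and one merge now give the new envelope in time linear in the size of the group. All the sorted lists needed in a round come from a constant number of passes over the two global lists. ∎

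Summing over the four grids and the $O(\epsilon^{-1})$ directions gives the main result.

**Theorem 1.** *For $n$ disks of arbitrary radii and $0<\epsilon\le1$, a $(1+\epsilon)$-spanner of the disk graph with $O(n\epsilon^{-1})$ edges can be computed deterministically in time $O(n\epsilon^{-1}\log(2/\epsilon)\log n)$.*

**Optimality:** For $\epsilon=\Omega(1/n)$, some planar point sets require $\Omega(n\epsilon^{-1})$ edges in every $(1+\epsilon)$-spanner of their complete Euclidean graph [LS19]. With large radii, this complete graph is a disk graph.

For the running time, map $\xi\in\mathbb R^n$ to unit disks centered at $(\xi_i,i/n)$. A spanner has no edge exactly when $G$ has none. The set of such $\xi$ avoids all hyperplanes $\xi_i=\xi_j$ and meets all $n!$ regions between them, so it has at least $n!$ components. An algebraic computation tree for a subset of $\mathbb R^n$ with $M$ components has depth $\Omega(\log M-n)$ [Ben83]. Hence time $\Omega(n\log n)$ is necessary in that model.

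### 3.2 Extension to Ball Graphs

Lemmas 1 and 2 hold in every fixed dimension $k$. Cover $\mathbb R^k$ by $O(\epsilon^{-k+1})$ simplicial cones, each within angle $\theta$ of a unit vector $e$. For each $u$ and each cone translated to $u$, join $u$ to the neighbor $w\succ u$ in the cone that minimizes $h=\langle w-u,e\rangle$. This is the modified Yao graph of [FK06], with projections in place of distances. For an edge $uv$ with $v\succ u$ in the cone, (S1)–(S3) hold with $u'=u$. Lemma 1 gives $|wv|\le|uv|\le r_w+r_v$, which is (S4).

For fixed $u$, the condition $|uw|^2\le(r_u+r_w)^2$ is linear in $(w,r_w,|w|^2-r_w^2)\in\mathbb R^{k+2}$. Put $\alpha=2-2/(\lfloor k/2\rfloor+2)$. Halfspace emptiness queries on $m$ points of $\mathbb R^{k+2}$ take time $O(m^{\alpha-1+\delta})$ after preprocessing in time $O(m^{\alpha+\delta})$ [AM95].

For each cone, build a range tree with $k$ levels for its facets, one level for $\prec$, and a last level ordered by $\langle w,e\rangle$. Store the emptiness structure at every node of the last level. Each point is stored polylogarithmically often. A query finds its minimizer by descending in polylogarithmically many last-level trees. Absorbing the logarithms into $n^\delta$ gives the following.

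**Theorem 2.** *For $n$ arbitrary balls in $\mathbb R^k$ and any constant $\delta>0$, a $(1+\epsilon)$-spanner with $O(n\epsilon^{-k+1})$ edges can be computed in time $O(n^{\alpha+\delta}\epsilon^{-k+1})$.*

The leading term in [FK06] is $n^{\alpha+\delta}\epsilon^{-k\alpha/2}\log^{\alpha/2}\rho$. For $k=3,4$, Theorem 2 removes $\rho$ at no cost. For $k\ge5$ it pays a slightly larger power of $\epsilon^{-1}$.

## 4 Spanners for Transmission Graphs

The transmission graph has a directed edge $(v,u)$ of weight $|uv|$ whenever $u\ne v$ and $u\in D_v$. The head of an edge behaves like a disk of radius zero, so no groups are needed.

Fix a direction $e$ and one choice of $\gamma$. Build the rectangles and the forest $\mathcal T$ as in Section 3. Each $u$ receives at most two edges for this direction:

* one from the lowest owner of a rectangle containing $u$;
* one from $w$, where $(w,c)$ is the lowest blue node with $u\in c\cap D_w$.

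The sweep that nests the cells also finds the lowest blue node whose cell contains $u$. Lemma 9 then finds the second edge. The time per direction is $O(n\log n)$.

**Lemma 13.** *For every edge $(v,u)$, the resulting graph has a path from $v$ to $u$ of length at most $(1+\epsilon)|uv|$ whose vertices all lie in $D_v$.*

**Proof.** Let $e$ be within angle $\theta$ of $v-u$. We find a chosen edge $(w,u)$ and a number $h>0$ satisfying (S2) and (S3).

If $|uv|\le(1-2\theta)r_v$, the proof of Lemma 3 applies with $r_u$ read as $0$, so that all probes equal $u$. The first edge then works.

Otherwise $|ub_v|\le3\theta r_v$, so $u$ lies in the cell of a blue node of $v$. The second edge thus exists and has $r_w\le r_v$. Put $h=r_w$. By (G2), $|ub_w|\le\varphi r_w$, which is (S2). If $r_w\le r_v/2$, then $h\le|uv|$. If not, then $h\le|uv|+2\theta r_v\le|uv|+4\theta h$. This proves (S3).

By Lemma 1, $|wv|<|uv|\le r_v$. So either $w=v$ or $(v,w)$ is a shorter edge with the same tail. Take the path from $v$ to $w$ given by induction, and append $(w,u)$. The calculation in Lemma 2 bounds its length. ∎

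**Theorem 3.** *For a transmission graph on $n$ points with arbitrary radii, a $(1+\epsilon)$-spanner with $O(n\epsilon^{-1})$ edges can be computed deterministically in time $O(n\epsilon^{-1}\log n)$.*

The $\Omega(n\log n)$ lower bound of Section 3.1 applies here with the same input.

### 4.1 Path Problems on the Spanners

* **Approximate Shortest Paths:** For fixed $\epsilon$, Dijkstra's algorithm on our spanners gives $(1+\epsilon)$-approximate single-source shortest paths in weighted disk graphs and transmission graphs in time $O(n\log n)$. For comparison, the exact algorithm for weighted disk graphs in [AOX25] takes time $O(n\log^4n)$.

* **Breadth-First Search:** An exact BFS tree of a transmission graph can be computed in time $O(n\log n)$ by the method of [CJ15, KMRS18], using the spanner for $\epsilon=1$. Given the level $V_i$, build (A) on its disks. Search the spanner from $V_i$, entering only unvisited vertices that lie in one of these disks. Each spanner edge is inspected for at most two values of $i$, which gives the time bound.

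  For correctness, let $u\in V_{i+1}\cap D_v$ with $v\in V_i$, and take the path of Lemma 13. All its vertices have level at most $i+1$. Its last vertex of level at most $i$ has a successor of level $i+1$, and so lies in $V_i$. The search follows the rest of the path to $u$.

## 5 Concluding Remarks

For fixed $\epsilon$, constructing a spanner for a disk graph or a transmission graph has complexity $\Theta(n\log n)$, as it does for a complete Euclidean graph. The factor $\log(2/\epsilon)$ in Theorem 1 arises only in Rule 2, and we do not know whether it can be removed.

The group search relies on envelopes being one-dimensional, and we have not improved the exponent of $n$ for $k\ge3$. For odd $k$ that exponent agrees with the one used in [FK06] for bichromatic closest pairs, a problem shown there to be as hard as the unit ball case. For even $k\ge4$ a gap between unit balls and arbitrary balls remains.
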